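\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tl}{\mathsf{TL}}
\newcommand{\atl}{\mathsf{aTL}}
\newcommand{\ua}{\mathsf{uaTL}}
\newcommand{\up}{\mathsf{upTL}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tileA}[1]{\begin{scope}[shift={(#1,0)}]
\draw[fill=blue!10] (0,0) rectangle (1,1);
\draw[blue,very thick] (0.5,0) arc (180:90:0.5);
\draw[blue,very thick] (0,0.5) arc (-90:0:0.5);\end{scope}}
\newcommand{\tileB}[1]{\begin{scope}[shift={(#1,0)}]
\draw[fill=blue!10] (0,0) rectangle (1,1);
\draw[blue,very thick] (0.5,0) arc (0:90:0.5);
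\draw[blue,very thick] (0.5,1) arc (180:270:0.5);\end{scope}}

\title{\bf Wenzl--Jones projectors of the uncoiled Temperley--Lieb algebras from the braid transfer matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uncoiled Temperley--Lieb algebras are six families of finite-dimensional quotients of the affine and periodic Temperley--Lieb algebras. Langlois-R\'emillard and Morin-Duchesne found closed forms for their Wenzl--Jones projectors and proved them by a long computation with contour integrals. We give a short proof for all six families. We characterise each affine projector as an eigenvector of the braid transfer matrix, which acts on the relevant diagrams by a three-term rule with monomial coefficients. The eigenvalue equation is solved by a single sum of $q$-binomials divided by a product. The known triple sums are the partial fraction expansions of this simpler formula.
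\end{abstract}

\tableofcontents

\section{Introduction}

The Temperley--Lieb algebra $\tl_n(\beta)$ \cite{TL71} contains, for generic $\beta$, a unique non-zero idempotent that is annihilated by all the generators $e_i$. This is the Wenzl--Jones projector $P_n$ \cite{J83,W87}. When the diagrams are drawn on a cylinder, one obtains the affine and periodic Temperley--Lieb algebras \cite{GL98}, which are infinite dimensional. Langlois-R\'emillard and Morin-Duchesne \cite{LM} introduced finite-dimensional quotients of these algebras, called \emph{uncoiled}, in which the analogues of $P_n$ exist. These projectors have since appeared in the study of critical lattice models \cite{IM26}.\medskip

The main theorem of \cite{LM} on these projectors expands them over diagrams placed between two copies of $P_n$ and gives every coefficient in closed form \cite[Propositions 5.3--5.5]{LM}. Its proof starts from the equation $e_0Q=0$, which leads to a recurrence coupling three consecutive numbers of through-lines. The solution is guessed from a Fourier analysis of the first cases. It is then verified in \cite[Appendix C]{LM} with contour integrals, through a separate argument for each of several boundary and extremal cases. We know of no other proof.\medskip

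Here we replace $e_0Q=0$ by the eigenvalue equation $FQ=\lambda Q$, where $F$ is the braid transfer matrix. Because $F$ is central, this one equation implies all the defining properties of the projector. Because $F$ slides through diagrams, its action can be computed without expanding $P_n$. The resulting recurrence reduces to two identities between quadratic polynomials. Neither Fourier series nor contour integrals are needed, and both parities of $n$ are handled together.\medskip

Several of the ingredients are known. The ansatz for the projectors, and the passage from the affine to the periodic ones by summing over the eigenvalues of the translation, come from \cite{LM}. The element $F$, its push-through property and its eigenvalues are standard; see \cite{MS13,IM22} and \cite[Appendix A]{LM}. Identifying a skein element by showing that it is an eigenvector of an encircling loop is the strategy used by Lukac \cite{L01} for the closures of Hecke idempotents. The identity in Appendix~\ref{app} is an instance of the classical transformations of terminating ${}_2\phi_1$ series \cite[Appendix III]{GR}. We prove what we need of these facts, and use without proof only the basic properties of $P_n$ and the $q$-binomial theorem. From \cite{LM} we take definitions only.

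\paragraph{Main results.}
We obtain (i) a new single-sum formula for the projectors of the three uncoiled affine algebras, in Proposition~\ref{prop:affine}; (ii) the closed form of \cite{LM} for their coefficients, in Proposition~\ref{prop:closed}; and (iii) the closed forms of \cite{LM} for the three uncoiled periodic algebras, in Proposition~\ref{prop:periodic}. Together these give the full theorem, for all values of the parameters at which the formulas are defined. The results of \cite{LM} on cellularity and Markov traces are separate, and we do not revisit them.

\paragraph{Outline.}
Section~\ref{sec:alg} recalls the algebras and the braid transfer matrix. Section~\ref{sec:WJ} states the three propositions, and Section~\ref{sec:calc} proves them. One $q$-binomial identity is left to Appendix~\ref{app}, after the closing remarks of Section~\ref{sec:concl}.

\section{Uncoiled affine and periodic Temperley--Lieb algebras}\label{sec:alg}

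Throughout, $n\ge2$ and $\beta=-q-q^{-1}$, with a fixed choice of $q^{1/2}\in\mathbb C^\times$. We write
\be
[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad [s]!=[1][2]\cdots[s],\qquad
\qb ms=\frac{[m][m-1]\cdots[m-s+1]}{[s]!},
\ee
for $m\in\mathbb Z$ and $s\ge0$. These are all Laurent polynomials in $q$.

\subsection{Definitions with diagrams}

An $(m,m')$-\emph{connectivity} is a system of non-intersecting curves on a cylinder, up to isotopy, that joins in pairs $m$ bottom nodes and $m'$ top nodes. It may also contain non-contractible loops. We label the nodes periodically by the integers, and call \emph{seam} the vertical line between the nodes $0$ and $1$. A curve from bottom to top is a \emph{through-line}. A curve joining the neighbours $i$ and $i+1$ on the same side is a \emph{simple arc at position $i$}.

The product $c_1c_2$ is formed by placing $c_2$ above $c_1$ and replacing each contractible loop by $\beta$. The $(n,n)$-connectivities form a basis of the affine algebra $\atl_n(\beta)$. The translation $\Omega_d$ is the $(d,d)$-connectivity that joins each bottom node $i$ to the top node $i+1$, and $\Omega=\Omega_n$. The element $e_i$ has a simple arc at position $i$ on each side, and vertical lines elsewhere. The $(0,0)$-connectivity with one non-contractible loop is denoted by $f$.

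An $(n,n)$-connectivity with $d$ through-lines factorises as
\be\label{eq:sandwich}
c_{\rm b}\,\Omega_d^{\,j}\,c_{\rm t}\quad(d\ge1,\ j\in\mathbb Z),\qquad\qquad c_{\rm b}\,f^j\,c_{\rm t}\quad(d=0,\ j\ge0),
\ee
where the $(n,d)$-connectivity $c_{\rm b}$ carries the bottom arcs and the $(d,n)$-connectivity $c_{\rm t}$ carries the top arcs. We fix one such factor for each pattern of arcs, so that the factorisation is unique.

\subsection{Definition of the algebras}

We use the diagrammatic form of the definitions in \cite[Section 3]{LM}. The three \emph{uncoiled affine algebras} are the quotients of $\atl_n(\beta)$ in which the middle factor of \eqref{eq:sandwich} is reduced as follows, with $\gamma\in\mathbb C^\times$ and $\alpha\in\mathbb C$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
algebra & $n$ & $d\ge1$ & $d=0$\\\hline
$\ua_n(\beta,\gamma)$ & odd & $\Omega_d^d=\gamma$ & does not occur\\
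$\ua^{(1)}_n(\beta,\alpha)$ & even & $\Omega_d^d=1$ & $f=\alpha$\\
$\ua^{(2)}_n(\beta,\gamma)$ & even & $\Omega_d^d=\gamma$ & the connectivity is zero
\end{tabular}
\end{center}
We set $\gamma=1$ in the second case, so that $\Omega_d^d=\gamma$ always holds. The elements \eqref{eq:sandwich} with $0\le j<d$ form a basis, together with those with $d=j=0$ in the second case. We denote by $\J$ the ideal spanned by the connectivities with fewer than $n$ through-lines.

A connectivity is \emph{even} if it crosses the seam an even number of times. The \emph{uncoiled periodic algebras} $\up_n(\beta,\gamma)$, $\up^{(1)}_n(\beta,\alpha)$ and $\up^{(2)}_n(\beta,\gamma)$ are spanned by $\id$ and the even connectivities with fewer than $n$ through-lines. The reduction rules are the same, except that the two which change the parity are replaced by their squares: $\Omega_d^{2d}=\gamma^2$ for $n$ odd, and $f^2=\alpha^2$. The natural map from a periodic algebra to its affine partner sends the basis to non-zero multiples of distinct basis elements, and is thus an embedding. The only exception is $\up_n^{(1)}(\beta,\alpha)$ at $\alpha=0$.

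In all six algebras, the basis does not depend on $q$ or $\alpha$, and the structure constants are polynomials in $\beta$ and $\alpha$. An identity between elements with rational coordinates in $q^{1/2}$ and $\alpha$ therefore holds wherever these elements are defined, as soon as it holds generically. We refer to this as \emph{continuity}.

\subsection{The braid transfer matrix}

Consider the tiles
\be
A=\ \begin{tikzpicture}[scale=0.8,baseline=0.3cm]\tileA{0}\end{tikzpicture}\ ,\qquad\qquad
B=\ \begin{tikzpicture}[scale=0.8,baseline=0.3cm]\tileB{0}\end{tikzpicture}\ .
\ee
A word of length $d$ in $A$ and $B$, drawn as a row around the cylinder, is a $(d,d)$-connectivity. The constant words are $A^d=\Omega_d$ and $B^d=\Omega_d^{-1}$. Neighbouring tiles $AB$ create a simple arc at the bottom, and neighbouring tiles $BA$ create one at the top. The \emph{braid transfer matrix} is
\be
F_d=\sum_{W\in\{A,B\}^d}q^{(\#A-\#B)/2}\,W\quad(d\ge1),\qquad F_0=f,\qquad F=F_n,
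\ee
where $\#A$ and $\#B$ count the letters of $W$.

\begin{Lemma}\label{lem:push}
Every $(m,m')$-connectivity $c$ satisfies $F_m\,c=c\,F_{m'}$. In particular, $F$ is central.
\end{Lemma}
\begin{proof}
Every connectivity is a product of translations and of connectivities with a single arc. The claim is clear for translations. Suppose that an arc joins the top edges of two neighbouring tiles. The fillings $AA$, $BB$ and $BA$ give the same diagram, with weights $q$, $q^{-1}$ and $\beta$, and so they cancel. The filling $AB$ has weight $1$. It moves the arc below the row and lets the horizontal line pass above it, which is the claim. An arc joining two bottom edges is treated in the same way.
\end{proof}

\section{Wenzl--Jones projectors}\label{sec:WJ}

We assume that $[n]!\neq0$, so that the projector $P=P_n\in\tl_n(\beta)$ exists \cite{J83,W87}. Its coefficients are rational in $q$, and it has the following properties:
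\begin{itemize}
\item $P-\id$ is a combination of connectivities with fewer than $n$ through-lines;
\item $Pc=0$ if $c$ has a bottom simple arc at one of the positions $1,\dots,n-1$, and $cP=0$ if $c$ has such an arc at the top.
\end{itemize}

Let $d_k=n-2k$ and $K=\lfloor\frac{n-1}2\rfloor$. Let $u_k$ be the $(n,d_k)$-connectivity in which $k$ nested arcs across the seam join the bottom nodes $i$ and $1-i$, for $1\le i\le k$, and the bottom node $k+i$ is joined to the top node $i$, for $1\le i\le d_k$. With $\bar u_k$ its upside-down reflection, we define
\be
Z_k(j)=P\,u_k\,\Omega_{d_k}^{\,j}\,\bar u_k\,P\qquad(0\le k\le K,\ j\in\mathbb Z).
\ee
These satisfy $Z_k(j+d_k)=\gamma Z_k(j)$. For $n$ even, we also define $Z_*=Z_{n/2}(0)=Pu_{n/2}\bar u_{n/2}P$. It is non-zero only in $\ua^{(1)}_n$ and $\up_n^{(1)}$, and terms involving $Z_*$ are to be omitted for the other algebras. In the notation of \cite{LM}, $j=2\ell$, $d_k=2m_k$ and $Z_k(j)=Z_{k,\ell}$.

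\subsection{Projectors for the uncoiled affine algebras}

Fix one of the $n$ solutions of $\omega^n=\gamma$. We set
\be\label{eq:SD}
S_k^{a,b}(x)=\sum_{s=0}^k\qb{a+s-1}{s}\qb{b+k-s-1}{k-s}x^s,\qquad
D_k=\prod_{\kappa=1}^k\big(\omega^2+\omega^{-2}-q^{d_\kappa}-q^{-d_\kappa}\big),
\ee
and define the constants
\be\label{eq:Gamma}
\Gamma_k(j)=\frac{(-1)^k\,\omega^{-j}}{n\,D_k}\;S_k^{\,j,\,d_k-j}(\omega^{-2}).
\ee
For $\ua_n^{(1)}(\beta,\alpha)$, we write $\mu=q^{n/2}+q^{-n/2}$ and define one more constant,
\be\label{eq:Gammastar}
\Gamma_*=\frac{1}{2\,(q-q^{-1})^{n-2}\,[K]!^2\,(\mu-\omega\alpha)}\quad\text{if }\omega=\pm1,\qquad\quad \Gamma_*=0\quad\text{otherwise}.
\ee

\begin{Proposition}\label{prop:affine}
In each uncoiled affine algebra, and whenever the denominators above are non-zero,
\be\label{eq:Q}
Q_\omega=\sum_{k=0}^K\sum_{j=0}^{d_k-1}\Gamma_k(j)\,Z_k(j)+\Gamma_*Z_*
\ee
is the unique non-zero element satisfying
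\be\label{eq:WJ}
Q_\omega^2=Q_\omega,\qquad \Omega\,Q_\omega=Q_\omega\,\Omega=\omega\,Q_\omega,\qquad e_iQ_\omega=Q_\omega e_i=0\quad(0\le i<n).
\ee
\end{Proposition}

To state the closed form of \cite{LM}, we define, for $1\le\kappa\le k$ and $\sigma=\pm1$,
\be\label{eq:C}
C^{\kappa,\sigma}_{k,j}=\frac{(-1)^{k+\kappa}\,\sigma}{(q-q^{-1})^{2k-1}[k]!\,[k-1]!}\,
\frac{\qb{k-1}{\kappa-1}}{\qb{n-\kappa-1}{n-k-1}}
\sum_{\tau=0}^{k-\kappa}q^{\sigma n\tau}\qb{j+\tau-1}{\tau}\qb{d_k-j+k-\kappa-\tau-1}{k-\kappa-\tau}.
\ee
The last sum is $S_{k-\kappa}^{\,j,\,d_k-j}(q^{\sigma n})$.

\begin{Proposition}\label{prop:closed}
For $1\le k\le K$ and $0\le j<d_k$, we have, as rational functions of $q$ and $\omega$,
\be\label{eq:closed}
\Gamma_k(j)=\frac{\omega^{-j}}{n}\sum_{\sigma=\pm1}\sum_{\kappa=1}^k\frac{q^{\sigma j\kappa}\,C^{\kappa,\sigma}_{k,j}}{\omega^2q^{\sigma d_\kappa}-1}.
\ee
\end{Proposition}

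Since $\mu=[n]/[\frac n2]$, the formulas \eqref{eq:closed} and \eqref{eq:Gammastar} are those of \cite[Proposition 5.5]{LM}.

\subsection{Projectors for the uncoiled periodic algebras}

For $j$ even, $Z_k(j)$ with $k\ge1$ is an element of the periodic algebra. For $n$ and $j$ odd, we read $Z_k(j)$ as $\gamma^{-1}Z_k(j+d_k)$. With $y=q^{\sigma nd_\kappa/2}$, we define
\be\label{eq:Gammap}
\Gamma^{\rm p}_k(j)=\sum_{\sigma=\pm1}\sum_{\kappa=1}^k q^{\sigma nj/2}\,C^{\kappa,\sigma}_{k,j}\times
\begin{cases}
1/(\gamma y-1)& n\text{ even},\ j\text{ even},\\
0& n\text{ even},\ j\text{ odd},\\
1/(\gamma^2y^2-1)& n\text{ odd},\ j\text{ even},\\
\gamma y/(\gamma^2y^2-1)& n\text{ odd},\ j\text{ odd},
\end{cases}
\ee
and, for $\up^{(1)}_n(\beta,\alpha)$,
\be\label{eq:Gammapstar}
\Gamma^{\rm p}_*=\frac{1}{(q-q^{-1})^{n-2}\,[K]!^2}\,\frac{\mu}{\mu^2-\alpha^2}.
\ee

\begin{Proposition}\label{prop:periodic}
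In each uncoiled periodic algebra, and whenever the denominators above are non-zero,
\be\label{eq:Qp}
Q=P+\sum_{k=1}^K\sum_{j=0}^{d_k-1}\Gamma^{\rm p}_k(j)\,Z_k(j)+\Gamma^{\rm p}_*Z_*
\ee
is the unique non-zero idempotent satisfying $e_iQ=Qe_i=0$ for $0\le i<n$.
\end{Proposition}

These are the formulas of \cite[Propositions 5.3 and 5.4]{LM}. In the second of these propositions, the summand is printed with $(-1)^\kappa$ and $m_{k-\kappa}$ in place of $(-1)^{k+\kappa}$ and $m_\kappa$. This is a misprint: the values for $k=1,2$ listed just before it agree with \eqref{eq:Gammap}.

\section{Calculation of the constants}\label{sec:calc}

In this section, we work in an uncoiled affine algebra and write
\be
\lambda=q^{n/2}\omega+q^{-n/2}\omega^{-1}.
\ee
With $\omega$ and $\alpha$ fixed, \emph{generic} means that $q$ is not a root of unity and avoids a finite set.

\subsection{Action of the braid transfer matrix}

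\begin{Lemma}\label{lem:inj}
For generic $q$, multiplication by $F-\lambda$ is injective on $\J$.
\end{Lemma}
\begin{proof}
We filter $\J$ by the number $d<n$ of through-lines. By Lemma~\ref{lem:push}, $F$ acts on \eqref{eq:sandwich} by inserting $F_d$ in the middle. Every non-constant word in $F_d$ lowers the number of through-lines. On the layer $d\ge1$, $F$ therefore acts as $q^{d/2}\Omega_d+q^{-d/2}\Omega_d^{-1}$, whose eigenvalues are $q^{d/2}z+q^{-d/2}z^{-1}$ with $z^d=\gamma$. On the layer $d=0$, if present, it acts as $\alpha$. These are Laurent polynomials in $q^{1/2}$ of degree less than $n$, whereas $\lambda$ has degree $n$.
\end{proof}

The next lemma is the only diagrammatic computation that involves the elements $Z_k(j)$.

\begin{Lemma}\label{lem:action}
We have $FZ_*=\alpha Z_*$. For $0\le k\le K$, $d=d_k$ and $0\le j<d$, we have
\be\label{eq:action}
F\,Z_k(j)=q^{d/2}Z_k(j+1)+q^{-d/2}Z_k(j-1)+(1-\delta_{j,0})\,q^{j-d/2}Z_{k+1}(j-1).
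\ee
\end{Lemma}
\begin{proof}
Lemma~\ref{lem:push} gives the first claim, and also $FZ_k(j)=Pu_k\,F_d\,\Omega_d^j\,\bar u_kP$. A simple arc at a position $1\le i<d$ in the middle becomes a simple arc at position $k+i$ next to $P$, and contributes zero. Looking at the bottom arcs, we see that the only words of $F_d$ that can contribute are $T_i=B^iA^{d-i}$ with $0\le i\le d$, of weight $q^{d/2-i}$. For example, for $d=5$,
\[
T_2=\ \begin{tikzpicture}[scale=0.8,baseline=0.3cm]\tileB{0}\tileB{1}\tileA{2}\tileA{3}\tileA{4}\end{tikzpicture}\ .
\]
The words $T_0=\Omega_d$ and $T_d=\Omega_d^{-1}$ give the first two terms of \eqref{eq:action}.

For $0<i<d$, the word $T_i$ has a bottom arc at position $0$ and a top arc at position $i$, and its through-lines do not cross the seam. In $T_i\Omega_d^j$, the top arc is at position $i+j$, so the contribution vanishes unless $i=d-j$. This requires $j\ge1$, and the weight is then $q^{j-d/2}$. In that case, $\Omega_d^j$ carries across the seam the through-lines ending at the top nodes $i+2,\dots,d$, of which there are $j-1$. Thus $T_i\Omega_d^j$ consists of $\Omega_{d-2}^{j-1}$ with one arc across the seam on each side. These two arcs turn $u_k$ and $\bar u_k$ into $u_{k+1}$ and $\bar u_{k+1}$, which gives the third term.
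\end{proof}

\subsection{Linear relations satisfied by the constants}

Let $E_a(t)=\sum_{s\ge0}\qb{a+s-1}{s}t^s$. Then $E_{-1}(t)=1-t$, and the $q$-binomial theorem states that
\be\label{eq:E}
E_a(t)=\prod_{i=1}^a\frac1{1-q^{a+1-2i}\,t}\qquad(a\ge0).
\ee
Comparing factors, we find for $a\ge0$ that
\be\label{eq:shift}
E_a(q^{\pm1}t)=(1-q^{\mp a}t)\,E_{a+1}(t),\qquad E_{a-1}(t)=(1-q^at)(1-q^{-a}t)\,E_{a+1}(t).
\ee
By definition, $S_k^{a,b}(x)$ is the coefficient of $t^k$ in $E_a(xt)E_b(t)$. We use \eqref{eq:Gamma} to define $\Gamma_k(j)$ on the larger range $-1\le j\le d_k$, and we set $\Gamma_{-1}(j)=0$ and $S_{-1}^{a,b}=0$.

\begin{Lemma}\label{lem:rel}
For $0\le k\le K$, $d=d_k$ and $0\le j<d$, we have
\begin{subequations}
\begin{align}
\Gamma_k(0)&=\gamma\,\Gamma_k(d),\label{eq:r1}\\
\Gamma_k(-1)&=\gamma\,\Gamma_k(d-1)+\gamma\,\Gamma_{k-1}(d+1),\label{eq:r2}\\
\lambda\,\Gamma_k(j)&=q^{d/2}\,\Gamma_k(j-1)+q^{-d/2}\,\Gamma_k(j+1)+q^{j-d/2}\,\Gamma_{k-1}(j+1).\label{eq:r3}
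\end{align}
\end{subequations}
\end{Lemma}
\begin{proof}
Let $x=\omega^{-2}$, $\nu=(-1)^k/(nD_k)$ and $\Delta=(1-q^dx)(1-q^{-d}x)$. We have $\gamma\omega^{-d}=x^{-k}$, and $xD_k=\Delta D_{k-1}$ for $k\ge1$. Omitting the argument $x$ of $S$, we can thus write
\[
\Gamma_k(j)=\nu\,\omega^{-j}S_k^{\,j,\,d-j},\qquad \Gamma_{k-1}(j+1)=-\nu\,\omega^{1-j}\Delta\, S_{k-1}^{\,j+1,\,d-j+1}.
\]
The relation \eqref{eq:r1} follows from $S_k^{d,0}=x^kS_k^{0,d}$.

The relation \eqref{eq:r2} reads $S_k^{-1,d+1}=x^{-k}\big(S_k^{d-1,1}-\Delta S_{k-1}^{d+1,1}\big)$. By \eqref{eq:shift}, its right side is the coefficient of $t^k$ in
\[
E_1(t/x)\,E_{d+1}(t)\,\big[(1-q^dt)(1-q^{-d}t)-t\Delta/x\big].
\]
The bracket equals $(1-xt)(1-t/x)$. The series is therefore $E_{-1}(xt)E_{d+1}(t)$, as required.

With $a=j$, $b=d-j$ and $n/2=d/2+k$, the relation \eqref{eq:r3} divided by $\nu\,\omega^{1-j}q^{d/2}$ reads
\be\label{eq:r3S}
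\big(S_k^{a-1,b+1}-q^kS_k^{a,b}\big)+q^{-d}x\,\big(S_k^{a+1,b-1}-q^{-k}S_k^{a,b}\big)=q^{-b}\Delta\, S_{k-1}^{a+1,b+1}.
\ee
Let $G=E_{a+1}(xt)E_{b+1}(t)$. The factors $q^{\pm k}$ correspond to $t\mapsto q^{\pm1}t$. By \eqref{eq:shift}, the two parentheses are then the coefficients of $t^k$ in
\[
(1-q^{-a}xt)\,(q^{-b}-q^ax)\,t\,G\qquad\text{and}\qquad -(1-q^bt)\,(q^{-b}-q^ax)\,t\,G.
\]
Since $(1-q^{-a}xt)-q^{-d}x(1-q^bt)=1-q^{-d}x$, the left side of \eqref{eq:r3S} is the coefficient of $t^k$ in $q^{-b}\Delta\,t\,G$. This is the right side.
\end{proof}

\subsection{The affine projectors}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
We first show that $FQ_\omega=\lambda Q_\omega$. We apply Lemma~\ref{lem:action} to \eqref{eq:Q} and collect the terms with a given $k\le K$, writing $d=d_k$:
\[
q^{d/2}\sum_{j=1}^{d}\Gamma_k(j-1)Z_k(j)+q^{-d/2}\sum_{j=-1}^{d-2}\Gamma_k(j+1)Z_k(j)+\sum_{j=0}^{d}q^{j-d/2}\,\Gamma_{k-1}(j+1)Z_k(j).
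\]
Three terms lie outside the range $0\le j<d$, and we bring them back with $Z_k(j+d)=\gamma Z_k(j)$. By \eqref{eq:r1}, the term $j=-1$ becomes the missing term $j=d-1$ of the second sum. By \eqref{eq:r2}, the two terms $j=d$ combine into the missing term $j=0$ of the first sum. All three sums now run over $0\le j<d$, and by \eqref{eq:r3} their total is $\lambda\sum_j\Gamma_k(j)Z_k(j)$.

For $\ua^{(1)}_n$, there remains the term $\big(\Gamma_K(1)+\alpha\Gamma_*\big)Z_*$, so we need $\Gamma_K(1)=(\lambda-\alpha)\Gamma_*$. Here $d_K=2$ and $S_K^{1,1}(\omega^{-2})=\sum_{s=0}^{n/2-1}\omega^{-2s}$. Because $\omega^n=1$, this sum vanishes unless $\omega=\pm1$. For $\omega=\pm1$, it equals $n/2$, and
\[
D_K=\prod_{m=1}^K(2-q^{2m}-q^{-2m})=(-1)^K(q-q^{-1})^{n-2}[K]!^2,\qquad \lambda-\alpha=\omega(\mu-\omega\alpha).
\]
In both cases, the required equation agrees with \eqref{eq:Gammastar}. Hence $FQ_\omega=\lambda Q_\omega$.

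Modulo $\J$, the element $Q_\omega$ equals $\Pi=\frac1n\sum_{j=0}^{n-1}\omega^{-j}\Omega^j$. This is non-zero modulo $\J$ and satisfies $\Omega\Pi=\omega\Pi$ and $\Pi^2=\Pi$. It follows that $Q_\omega\neq0$, and that the elements
\[
Q_\omega^2-Q_\omega,\qquad(\Omega-\omega)Q_\omega,\qquad Q_\omega(\Omega-\omega),\qquad e_iQ_\omega,\qquad Q_\omega e_i
\]
all lie in $\J$. Since $F$ is central, they are all annihilated by $F-\lambda$. By Lemma~\ref{lem:inj}, they vanish for generic $q$, and by continuity they vanish wherever $Q_\omega$ is defined.

For uniqueness, let $\chi$ be the linear form with $\chi(\J)=0$ and $\chi(\Omega^j)=\omega^j$. A connectivity in $\J$ has a simple arc on each side, and is therefore both a left and a right multiple of some $e_i$, as $\beta\neq0$. Any solution $Q'$ of \eqref{eq:WJ} thus satisfies $cQ'=Q'c=\chi(c)Q'$ for all $c$. If $Q'\ne0$, then $Q'^2=Q'$ forces $\chi(Q')=1$, and so $Q'=Q_\omega Q'=Q_\omega$.
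\end{proof}

\subsection{Values of the constants as partial fractions}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $q$ be generic, $w=\omega^2$ and $S_k=S_k^{\,j,\,d_k-j}$. The polynomial
\[
w^kD_k=\prod_{\sigma=\pm1}\prod_{\kappa=1}^k(wq^{\sigma d_\kappa}-1)
\]
has $2k$ distinct roots, and $w^kS_k(1/w)$ has degree at most $k<2k$. Hence
\[
n\,\omega^j\,\Gamma_k(j)=\frac{(-1)^kS_k(1/w)}{D_k}=\sum_{\sigma=\pm1}\sum_{\kappa=1}^k\frac{R_{\kappa,\sigma}}{wq^{\sigma d_\kappa}-1}
\]
for some constants $R_{\kappa,\sigma}$. The left side is invariant under $q\mapsto q^{-1}$, and this substitution exchanges the two values of $\sigma$ in $q^{\sigma j\kappa}C_{k,j}^{\kappa,\sigma}$. It is thus enough to compute $R_{\kappa,+}$.

The factor of $D_k$ with index $\kappa$ is $(wq^{d_\kappa}-1)(q^{-d_\kappa}-w^{-1})$. At $w=q^{-d_\kappa}$, its second parenthesis equals $-(q-q^{-1})[n-2\kappa]$, and the factor with index $i\ne\kappa$ equals $(q-q^{-1})^2[i-\kappa][n-\kappa-i]$. Therefore
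\[
R_{\kappa,+}=\frac{(-1)^{k+\kappa}\,[n-k-\kappa-1]!}{(q-q^{-1})^{2k-1}\,[\kappa-1]!\,[k-\kappa]!\,[n-\kappa-1]!}\;S_k(q^{d_\kappa}).
\]
Lemma~\ref{lem:dual}, with $a=j$, $d=d_k$ and $g=k-\kappa$, gives
\[
S_k(q^{d_\kappa})=q^{j\kappa}\,\frac{[n-k-1]!\,[k-\kappa]!}{[k]!\,[n-k-\kappa-1]!}\;S_{k-\kappa}(q^n).
\]
Combining the two equations, we obtain
\[
R_{\kappa,+}=\frac{(-1)^{k+\kappa}\,q^{j\kappa}\,[n-k-1]!}{(q-q^{-1})^{2k-1}\,[k]!\,[\kappa-1]!\,[n-\kappa-1]!}\;S_{k-\kappa}(q^n)=q^{j\kappa}\,C_{k,j}^{\kappa,+}.\qedhere
\]
\end{proof}

\subsection{The periodic projectors}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Let $\alpha\ne0$ and $q$ be generic, so that the periodic algebra embeds in the affine one and all the $Q_\omega$ are defined. We claim that \eqref{eq:Qp} equals $\sum_{\omega^n=\gamma}Q_\omega$.

The average of $\omega^m$ over the $n$ roots is $\gamma^{m/n}$ if $n$ divides $m$, and zero otherwise. The terms with $k=0$ therefore add up to $Z_0(0)=P$. The two non-zero values of \eqref{eq:Gammastar} add up to \eqref{eq:Gammapstar}. For $1\le k\le K$, we use \eqref{eq:closed}. Let $X=q^{\sigma d_\kappa}$, and let $M=n/2$ for $n$ even and $M=n$ for $n$ odd. Then
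\[
\frac{\omega^{-j}}{\omega^2X-1}=\frac1{\gamma^{2M/n}X^M-1}\sum_{s=0}^{M-1}\omega^{2s-j}X^s.
\]
Since $0\le j<n$, at most one term survives the average. It is $s=j/2$ if $j$ is even, and $s=(j+n)/2$ if $j$ and $n$ are both odd. No term survives for $j$ odd and $n$ even. Using $q^{\sigma j\kappa}X^{j/2}=q^{\sigma nj/2}$ and $X^{n/2}=y$, we obtain the four cases of \eqref{eq:Gammap}, which proves the claim.

By Proposition~\ref{prop:affine}, it follows that $e_iQ=Qe_i=0$. As $Q-\id\in\J$ and $\J Q=0$, we also have $Q^2=Q$. By continuity, these identities hold in the periodic algebra wherever $Q$ is defined, including at $\alpha=0$. The coefficient of $\id$ in $Q$ is $1$, so $Q\neq0$. Uniqueness follows as in the affine case, with $\chi(c)$ the coefficient of $\id$ in $c$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The projectors of all six uncoiled algebras follow from the three-term rule \eqref{eq:action} and the single eigenvalue equation $FQ_\omega=\lambda Q_\omega$. The formula \eqref{eq:Gamma} that solves this equation has two advantages over the triple sum \eqref{eq:closed}. It displays the denominator of each coefficient as an explicit product, without the apparent singularity at $q^2=1$. Moreover, the $q$-binomials and the factors of $D_k$ are polynomials in $\beta$, so the affine coefficients are expressed without reference to $q$. Such an expression was asked for in the conclusion of \cite{LM}, as a step towards the study of these algebras in positive characteristic.

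\appendix
\section{A \texorpdfstring{$q$}{q}-binomial identity}\label{app}

\begin{Lemma}\label{lem:dual}
Let $q$ not be a root of unity. For integers $a,k,g\ge0$ and $b\ge1$, with $d=a+b$, the quantity
\be
N_a(k,g)=\frac{S_k^{a,b}(q^{d+2g})}{q^{ak}\,\qb{d+k-1}{k}}
\ee
is symmetric in $k$ and $g$.
\end{Lemma}
\begin{proof}
We keep $b$ fixed. Clearly $N_a(0,g)=1$. By \eqref{eq:E}, we have $E_a(q^dt)E_b(t)=E_d(q^at)$, so $N_a(k,0)=1$ as well. The first relation in \eqref{eq:shift} gives
\[
S_k^{a,b}(qx)-S_k^{a,b}(q^{-1}x)=(q^a-q^{-a})\,x\,S_{k-1}^{a+1,b}(x).
\]
We set $x=q^{d+2g+1}$, and write $p=q^2$ and $\theta_a=q^b[a]/[a+b]$. For $k\ge1$, this becomes
\be\label{eq:Nrec}
N_a(k,g+1)-N_a(k,g)=\theta_a\,p^g\,(p^k-1)\,N_{a+1}(k-1,g).
\ee
This recurrence and the boundary values determine $N_a(k,g)$.

Now let $\phi_i(m)=\prod_{l=0}^{i-1}(p^m-p^l)$, which vanishes for $0\le m<i$. For $i\ge1$, we have
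\[
\phi_i(m)=p^{i-1}(p^m-1)\,\phi_{i-1}(m-1),\qquad \phi_i(g+1)-\phi_i(g)=(p^i-1)\,p^g\,\phi_{i-1}(g).
\]
Using the first relation with $m=k$ and $m=i$, together with the second, we see term by term that the finite sum
\[
\sum_{i\ge0}\theta_a\theta_{a+1}\cdots\theta_{a+i-1}\,\frac{\phi_i(k)\,\phi_i(g)}{\phi_i(i)}
\]
satisfies \eqref{eq:Nrec}. It equals $1$ if $k=0$ or $g=0$. It is therefore equal to $N_a(k,g)$, and it is symmetric in $k$ and $g$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{TL71} H.N.V.~Temperley, E.H.~Lieb, \emph{Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices: some exact results for the `percolation' problem}, Proc.\ Roy.\ Soc.\ London A {\bf 322} (1971) 251--280.

\bibitem{J83} V.F.R.~Jones, \emph{Index for subfactors}, Invent.\ Math.\ {\bf 72} (1983) 1--25.

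\bibitem{W87} H.~Wenzl, \emph{On sequences of projections}, C.~R.\ Math.\ Rep.\ Acad.\ Sci.\ Canada {\bf 9} (1987) 5--9.

\bibitem{GL98} J.J.~Graham, G.I.~Lehrer, \emph{The representation theory of affine Temperley--Lieb algebras}, Enseign.\ Math.\ {\bf 44} (1998) 173--218.

\bibitem{LM} A.~Langlois-R\'emillard, A.~Morin-Duchesne, \emph{Uncoiled affine Temperley--Lieb algebras and their Wenzl--Jones projectors}, arXiv:2302.12782.

\bibitem{IM26} Y.~Ikhlef, A.~Morin-Duchesne, \emph{Temperley--Lieb modules and local operators for critical ADE models}, arXiv:2602.15742.

\bibitem{MS13} A.~Morin-Duchesne, Y.~Saint-Aubin, \emph{Jordan cells of periodic loop models}, J.~Phys.\ A {\bf 46} (2013) 494013.

\bibitem{IM22} Y.~Ikhlef, A.~Morin-Duchesne, \emph{Fusion in the periodic Temperley--Lieb algebra and connectivity operators of loop models}, arXiv:2105.10240.

\bibitem{L01} S.G.~Lukac, \emph{Idempotents of the Hecke algebra become Schur functions in the skein of the annulus}, arXiv:math/0110119.

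\bibitem{GR} G.~Gasper, M.~Rahman, \emph{Basic Hypergeometric Series}, second edition, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
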